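\documentclass[aps,preprint,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact formation of three-dimensional charged black strings from a cloud of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve gravitational collapse to a charged black string in three-dimensional
low-energy string theory. The known exact solutions are neutral and have a
constant metric along the string. Here we include the three-form field,
momentum along the string, and a dynamical $g_{\sigma\sigma}$. For a cloud of
current-carrying strings, all collapsing solutions of constant scalar charge
are obtained up to one quadrature, and they match the Horne-Horowitz exterior
without a surface layer. Two models are constructed. In the first, BPS strings
with an arbitrary density profile fall into the linear dilaton vacuum and form
a black string of any non-extremal, nonzero charge-to-mass ratio. The fields are
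elementary, shells never cross, and the singularity is hidden. In the second,
collapse starts from smooth data on $\mathbb R^2$ with a regular axis, bounded
string coupling and no trapped circles. Within our family, a static black string
can be formed in this way if and only if the charge-to-tension ratio of the
strings exceeds an explicit threshold. The second model also produces an exactly
extremal black string in finite advanced time.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Exact models of collapse show how a black hole can arise from matter which
initially has no horizon. The prototype is the homogeneous dust ball of
Oppenheimer and Snyder \cite{OS}. Inhomogeneous charged dust was integrated by
Ori, who used the shell label and the area radius as coordinates \cite{Ori90},
and who showed that shell crossing is a persistent feature of charged collapse
\cite{Ori91}. The same coordinates were applied to matter with tangential
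stresses by Magli \cite{Magli}.

In three dimensions, dust collapse to the BTZ black hole is well understood
\cite{MR,Gutti}. String theory also has the charged black string of Horne and
Horowitz \cite{HH}, which is dual to the BTZ solution \cite{HW}. The formation
of its neutral member was first considered by Hyun, Jeong, Kim and Oh
\cite{Hyun}, who analysed the edge of a dust cloud and left open the case with
a three-form field. Eom and Kim then integrated the whole interior of the
neutral cloud \cite{EK}. Both works assume that $H=0$ and $g_{\sigma\sigma}=1$,
where $\sigma$ runs along the string. These assumptions exclude charge, and they
also exclude a regular axis on which $\partial_\sigma$ vanishes. To our knowledge,
no exact collapse to the charged black string has been given.

The difficulty is that $g_{\sigma\sigma}$ is a propagating scalar field. It is
sourced by the charge, so that a generic charged cloud radiates. In
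four-dimensional Einstein-Maxwell-dilaton theory, Vaidya-type solutions have been
found by letting the parameters of a static solution depend on a null coordinate,
in some cases with the scalar profile held fixed \cite{APR,AR}. We borrow the idea
of a fixed scalar charge, apply it to timelike matter, and integrate the equations
in Ori's coordinates.

In this paper, we obtain all collapsing solutions of constant scalar charge for
a cloud of current-carrying strings. They contain the collapsing solutions of
Ref.~\cite{EK} as the neutral case. We show that neutral dust cannot collapse from
the vacuum to a singularity without shell crossing, and that BPS strings can. We
then construct collapse from smooth data with a regular axis and determine the
sharp condition on the charge of the strings for it to occur.

Section~\ref{sec:eom} contains the field equations, the exterior solution and the
junction conditions. The interior is solved in Sec.~\ref{sec:inner}, and its
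matching and regularity are examined in Sec.~\ref{sec:matching}. The two collapsing
models are built in Sec.~\ref{sec:models}. We summarize the results and their
limitations in Sec.~\ref{sec:conclusion}.

\section{Field equations and junction conditions for a string cloud}
\label{sec:eom}

With the three-form $H=dB$ included, the effective action is
\begin{equation}
I=\frac12\int d^3x\sqrt{-g}\,e^{-2\phi}
\left(R_{\rm curv}+4(\nabla\phi)^2-\frac1{12}H^2+\frac4{\ell^2}\right)+I_M .
\end{equation}
The gravitational coupling is set to unity, and we use units in which $\ell=2$.
Fields independent of $\sigma$ can be written as
\begin{equation}
\label{eq:ansatz}
ds^2=g_{ab}dx^adx^b+e^{2\psi}(d\sigma+A)^2,\qquad H=dC\wedge d\sigma ,
\end{equation}
where $g_{ab}$, $\psi$ and the one-forms $A$ and $C$ are defined on a
two-dimensional spacetime. It is convenient to introduce
\begin{equation}
R=e^{-2\phi},\qquad S=Re^{2\psi},\qquad Y=Re^{\psi}=\sqrt{RS}.
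\end{equation}

The source of $H$ must be a string. We take a continuum of strings extended along
$\sigma$, labelled by $r$ with weight $\nu(r)\ge0$. Each carries a massless
worldsheet scalar $\theta$, as in the simplest model of a superconducting string
\cite{Witten}:
\begin{equation}
I_M=\frac12\int dr\,\nu\left[-\int d^2\xi\sqrt{-\gamma}
\left(1+\gamma^{ij}\partial_i\theta\,\partial_j\theta\right)+q\int B\right].
\end{equation}
Here $\gamma_{ij}$ is the induced metric and $q(r)$ is the ratio of charge to
tension. The stress tensor is that of a Nambu-Goto string plus that of a massless
scalar, so it obeys the dominant energy condition for every $q$.

Let $\tau$ be the proper time of $g_{ab}$ along a string, denote $d/d\tau$ by a dot,
and put $\theta=k\sigma+\theta_0(\tau)$. The momentum
$j=e^{\psi}(\dot\theta_0-kA_\tau)$ is conserved. Eliminating $\theta_0$ gives the
Routhian
\begin{equation}
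-\tfrac12e^{\psi}-\tfrac12(k^2+j^2)e^{-\psi}-jkA_\tau+\tfrac12qC_\tau .
\end{equation}
We choose $k^2+j^2=1$, so that the net tension vanishes at $\psi=0$. A string then
has mass $\cosh\psi$ and momentum parameter $p=-2jk$, with $|p|\le1$. For
$p=q=\psi=0$ the cloud is ordinary dust. For $|p|=|q|=1$ the current is null
\cite{CP}, the charge equals the tension, and $\cosh\psi$ is the sum of the winding
and momentum energies of a fundamental string carrying a wave in one direction.
We call these BPS strings.

The standard reduction \cite{MS} gives the action per unit $\sigma$,
\begin{align}
\label{eq:reduced}
I={}&\frac12\int d^2x\sqrt{-g}\,Y\left[R_{(2)}+(\nabla\ln Y)^2-(\nabla\psi)^2+1
-\frac{e^{2\psi}}4(dA)^2-\frac{e^{-2\psi}}4(dC)^2\right]\notag\\
&-\int dr\,\nu\int\left[\cosh\psi\,d\tau-\tfrac12(pA+qC)\right].
\end{align}
From now on $\nabla$ refers to $g_{ab}$. Let $u$ be the velocity of the strings and
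$e$ the unit vector orthogonal to $u$ which points towards increasing $r$. We define
the scale factor $a$, the density $n$ and the acceleration $\alpha$ by
\begin{equation}
e(r)=\frac1a,\qquad n=\frac\nu a,\qquad \nabla_uu=\alpha e .
\end{equation}
Let $\epsilon$ be the area form with $\epsilon(e,u)=1$. The equations for $A$ and $C$
are solved by
\begin{equation}
\label{eq:gauss}
dA=\frac{PY}{S^2}\,\epsilon,\qquad dC=\frac{QY}{R^2}\,\epsilon,\qquad
P'=p\nu,\qquad Q'=q\nu ,
\end{equation}
where $P(r)$ and $Q(r)$ are the enclosed momentum and axion charge, and a prime
denotes $\partial_r$. Varying $g_{ab}$, $\psi$ and the worldlines, we obtain
\begin{gather}
\label{eq:E1}
\left[\nabla_a\nabla_b\ln Y+\nabla_a\psi\nabla_b\psi
+\frac{n\cosh\psi}{Y}u_au_b\right]^{\rm TF}=0,\\
\label{eq:E2}
\Box Y=Y-\frac Y2\left(\frac{Q^2}{R^2}+\frac{P^2}{S^2}\right)-n\cosh\psi,\\
\label{eq:E3}
\nabla^a(Y\nabla_a\psi)=\frac Y2\left(\frac{Q^2}{R^2}-\frac{P^2}{S^2}\right)+n\sinh\psi,\\
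\label{eq:E4}
\alpha\cosh\psi+e(\cosh\psi)=\frac Y2\left(\frac{qQ}{R^2}+\frac{pP}{S^2}\right),
\end{gather}
where TF means the trace-free part. When Eqs.~\eqref{eq:gauss}--\eqref{eq:E4} hold,
the diffeomorphism invariance of the action \eqref{eq:reduced} implies
$(\delta I/\delta Y)\nabla_aY=0$. The dilaton equation therefore holds automatically
wherever $\nabla Y\neq0$, which is the case on every infalling shell below.

Outside the cloud we take the Horne-Horowitz solution in the form
\begin{equation}
\label{eq:HH}
ds^2=-\frac{W}{RS}\,dT^2+\frac{dR^2}{W}+\frac SR\left(d\sigma-\frac PS\,dT\right)^2,
\qquad H=\frac{Q}{R^2}\,dR\wedge dT\wedge d\sigma ,
\end{equation}
where
\begin{gather}
\label{eq:W}
S=R-D,\qquad W=R^2-(M+D)R+Q^2,\\
\label{eq:constraint}
MD=Q^2-P^2 .
\end{gather}
We call $M$ the mass parameter and $D$ the scalar charge. For $P=0$ this is the static
solution of Ref.~\cite{HH}. In general its $(T,\sigma)$ part equals
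\begin{equation}
-dT^2+d\sigma^2+\frac1R\left(M\,dT^2-2P\,dT\,d\sigma-D\,d\sigma^2\right).
\end{equation}
For $D\ge0$ and $M>D+2|P|$, the function $W$ has two roots $R_-<R_+$, and a boost turns
the bracket into $R_+dT^2-R_-d\sigma^2$. The solution is then the boosted static black
string with mass $R_+$ and charge $Q$. For $M=D+2|P|$ with $P\ne0$, it is an extremal
string with momentum, whose horizon is at $R_+=D+|P|$.

There is no matter on the edge of the cloud. The junction conditions
\cite{Israel,Hyun} then require the continuity of the induced metric, the extrinsic
curvature, $\phi$ and $e(\phi)$. The three-form adds the continuity of $Q$.

\section{Analytic solutions for the string cloud}
\label{sec:inner}

The difference and the sum of Eqs.~\eqref{eq:E2} and \eqref{eq:E3} are
\begin{align}
\label{eq:boxR}
\Box R+\nabla\psi\cdot\nabla R&=R-\frac{Q^2}{R}-n,\\
\label{eq:boxS}
\Box S-\nabla\psi\cdot\nabla S&=S-\frac{P^2}{S}-n .
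\end{align}
The density enters both equations in the same way, so it does not source $R-S$.
For a general mass $m(\psi)$ the two sources would be $ne^{\mp\psi}(m\pm dm/d\psi)$,
and they agree for all $\psi$ only if $m\propto\cosh\psi$. We therefore look for all
solutions in which
\begin{equation}
\label{eq:D}
R-S=D=\text{constant},\qquad\text{that is,}\qquad g_{\sigma\sigma}=1-De^{2\phi}.
\end{equation}

Define a local mass function $M$ by $(\nabla R)^2=W$, with $W$ given by
Eq.~\eqref{eq:W}. Since $2\nabla\psi=(S^{-1}-R^{-1})\nabla R$, the difference of
Eqs.~\eqref{eq:boxR} and \eqref{eq:boxS} is
\begin{equation}
\frac{WD}{RS}=D-\frac{Q^2}{R}+\frac{P^2}{S}.
\end{equation}
This is equivalent to the relation \eqref{eq:constraint}, which must now hold at every
point. Next, we put
\begin{equation}
\omega=\partial_R\ln Y=\frac12\left(\frac1R+\frac1S\right),\qquad W_R=2R-M-D .
\end{equation}
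Using $\cosh\psi=\omega Y$ and $\partial_R\omega+(\partial_R\psi)^2=-\omega^2$, we find
that Eqs.~\eqref{eq:E1} and \eqref{eq:boxR} are the trace-free part and the trace of
\begin{equation}
\label{eq:hess}
\nabla_a\nabla_bR=\omega\nabla_aR\nabla_bR
+\left(\tfrac12W_R-\omega W\right)g_{ab}-n\,e_ae_b .
\end{equation}
Thus, under the condition \eqref{eq:D}, Eqs.~\eqref{eq:E1}--\eqref{eq:E3} are equivalent
to Eqs.~\eqref{eq:constraint} and \eqref{eq:hess}.

Let $\Gamma=e(R)$. Contracting Eq.~\eqref{eq:hess} with $2\nabla^bR$ gives
$dW=W_R\,dR-2\Gamma\nu\,dr$, or $R\,dM=2(\Gamma+qQ)\nu\,dr$. Hence $M$ depends only on $r$.
Together with the derivative of Eq.~\eqref{eq:constraint}, this gives
\begin{equation}
\label{eq:data}
M'=2\varepsilon\nu,\qquad \varepsilon D=qQ-pP,\qquad
\Gamma=\varepsilon R-qQ=\varepsilon S-pP ,
\end{equation}
where $\varepsilon(r)$ is the energy per unit rest mass. From $W=\Gamma^2-\dot R^2$ we get
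\begin{equation}
\label{eq:U}
\dot R^2=U\equiv\Gamma^2-W .
\end{equation}
Since $U$ is quadratic in $R$, the motion of every shell is elementary.

During collapse $\dot R=-\sqrt U<0$, and we can use $(r,R)$ as coordinates \cite{Ori90}.
Primes are taken at fixed $R$. Then
\begin{gather}
\label{eq:frame}
u=-\sqrt U\,\partial_R,\qquad e=\frac1a\,\partial_r+\Gamma\,\partial_R,\\
\label{eq:ids}
W'=-2\nu\Gamma,\qquad U'=2\Gamma(\Gamma'+\nu),\qquad U_R=2\varepsilon\Gamma-W_R .
\end{gather}
Write $\nabla_eu=\vartheta e$. The commutator $[u,e]=\alpha u-\vartheta e$, applied to $r$
and to $R$, yields
\begin{equation}
\label{eq:comm}
\vartheta=\frac{\dot a}{a},\qquad
\varepsilon\dot R-e(\dot R)=\alpha\dot R-\vartheta\Gamma .
\end{equation}
The $ee$, $ue$ and $uu$ components of Eq.~\eqref{eq:hess} are, respectively,
\begin{gather}
\label{eq:ee}
\frac{\Gamma'+\nu}{a}+\frac12U_R=\vartheta\dot R+\omega U,\\
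\label{eq:ue}
\alpha=\varepsilon-\omega\Gamma,\\
\label{eq:uu}
\ddot R-\alpha\Gamma=\omega\Gamma^2-\tfrac12W_R .
\end{gather}
Because $\vartheta\dot R=U\partial_Ra/a$, Eq.~\eqref{eq:ee} is linear in $a$. Its general
solution is
\begin{equation}
\label{eq:h}
a=\frac{\sqrt U}{Y}\,h,\qquad
h(r,R)=h_0(r)+\int_{R_1}^{R}\frac{Y\,(\Gamma'+\nu)}{U^{3/2}}\,dR ,
\end{equation}
where $R_1$ is a reference radius and $h_0$ is an integration function.

It remains to check the other equations. Equations~\eqref{eq:ids} and \eqref{eq:ee} give
\begin{equation}
\dot R\,e(\dot R)=\tfrac12e(U)
=\Gamma\left(\frac{\Gamma'+\nu}{a}+\frac12U_R\right)
=\Gamma\dot R\,(\vartheta+\omega\dot R).
\end{equation}
Substituting this into Eq.~\eqref{eq:comm}, we obtain Eq.~\eqref{eq:ue}.
Equation~\eqref{eq:uu} then follows from $\ddot R=U_R/2$. Finally, the left side of the
force equation \eqref{eq:E4} becomes
\begin{equation}
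Y(\varepsilon\omega+\Gamma\,\partial_R\omega)
=\frac Y2\left(\frac{\varepsilon R-\Gamma}{R^2}+\frac{\varepsilon S-\Gamma}{S^2}\right),
\end{equation}
which equals its right side by Eq.~\eqref{eq:data}.

We have thus arrived at the solution
\begin{gather}
\label{eq:metric}
ds^2=-\frac{(dR-\Gamma a\,dr)^2}{U}+a^2dr^2+\left(1-\frac DR\right)(d\sigma+A)^2,\\
\label{eq:fields}
e^{-2\phi}=R,\qquad dA=\frac{Ph}{S^2}\,dR\wedge dr,\qquad
H=\frac{Qh}{R^2}\,dR\wedge dr\wedge d\sigma .
\end{gather}
Any functions of $r$ which obey Eqs.~\eqref{eq:gauss}, \eqref{eq:constraint} and
\eqref{eq:data} give a solution in the region where $R$, $S$, $U$ and $h$ are positive.
Conversely, every solution satisfying Eq.~\eqref{eq:D} has this form near each point with
$n>0$ and $\dot R<0$. After the label $r$ is fixed, three arbitrary functions remain:

(i) for $D\neq0$, the functions $p$, $q$ and $h_0$, with $\varepsilon$ determined by
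Eq.~\eqref{eq:data};

(ii) for $D=0$, the functions $q$, $\varepsilon$ and $h_0$, with $P=\pm Q$ and $p=\pm q$.

The three-dimensional stress tensor has trace $-n$, and $H^2=-6Q^2/R^2$. Combining the trace
of the metric equation with the dilaton equation therefore gives
\begin{equation}
\label{eq:curv}
R_{\rm curv}=\frac{M+D-2n}{R}-\frac{7Q^2}{2R^2}.
\end{equation}

\section{Matching and regularity requirements}
\label{sec:matching}

The verification above does not require $\nu>0$. On an interval where $\nu=0$, the functions
$M$, $P$ and $Q$ are constant and the lines of constant $r$ are test shells. There
$\partial_r(\Gamma/\sqrt U)=-W\Gamma'/U^{3/2}$, so Eq.~\eqref{eq:h} shows that
\begin{equation}
\label{eq:T}
dT=h\,dr-\frac{\Gamma Y}{W\sqrt U}\,dR
\end{equation}
is closed. In terms of $T$, the fields \eqref{eq:metric} and \eqref{eq:fields} become the
Horne-Horowitz solution \eqref{eq:HH}, and the coordinates $(r,R)$ extend it across its future
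horizon. Therefore, if $\nu$ is smooth and supported in $0\le r\le r_0$, a single smooth chart
describes the cloud and the empty regions on both sides of it.

A sharp edge is also allowed. Suppose that $\nu$ jumps to zero, and continue $\varepsilon$, $p$
and $q$ continuously into the empty region. The induced metric of the edge is determined by $U$
and $S/R$. The frame components of its extrinsic curvature are, up to signs, $\alpha$,
$\Gamma\partial_R\psi$ and $P/(2S)$, and $e(\phi)=-\Gamma/(2R)$. None of these involves $\nu$ or
$h$, so all the junction conditions hold.

Shells cross where $h=0$, and there the density $n$ diverges. The function
$\Gamma'+\nu=\varepsilon'R-(qQ)'+\nu$ is linear in $R$, so on a given shell $h$ is either
constant or has at most one extremum. A shell is thus free of crossing on a closed interval of
$R$ if and only if $h>0$ at both ends, and also at $R=[(qQ)'-\nu]/\varepsilon'$ when this point
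lies in the interval.

Causal curves of the metric \eqref{eq:ansatz} project to causal curves of $g_{ab}$, and the latter
lift to the former. Hence the event horizon can be found in two dimensions. The outgoing rays are
tangent to $u+e$ and obey
\begin{equation}
\label{eq:ray}
\frac{dR}{dr}=a\left(\Gamma-\sqrt U\right).
\end{equation}
For $\Gamma>0$ the right side has the sign of $W$. In the Einstein frame the length of a
$\sigma$-orbit is proportional to $Y$, so an infalling circle (or line) is trapped precisely when
$W<0$. For a null geodesic with affine parameter $\lambda$ and tangent $l$, Eq.~\eqref{eq:hess} gives
\begin{equation}
\label{eq:focus}
\frac{d}{d\lambda}\left(\frac1Y\frac{dR}{d\lambda}\right)=-\frac nY\,(e\cdot l)^2\le0 .
\end{equation}

Let us compare with neutral dust, for which $D=P=Q=p=q=0$. Then $\alpha=0$, there is a synchronous
time $t$, and Eq.~\eqref{eq:U} gives
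\begin{equation}
R=\frac{M}{1-\varepsilon^2}\sin^2\left[\frac{\sqrt{1-\varepsilon^2}}{\ell}\,(t-t_c(r))\right],
\qquad a=\frac{\partial_rR|_t}{\varepsilon R}.
\end{equation}
This is the first kind of solution in Ref.~\cite{EK}, with $c_1=-\varepsilon$ and $c_3=M$ in the
notation used there. The model worked out in that paper has $M(0)=(1-2|\eta|/3)M(r_0)$, where
$|\eta|=\varepsilon(r_0)$. For $|\eta|<3/2$ it therefore describes accretion onto a mass which is
already present.

This cannot be remedied for neutral dust without shell crossing. Suppose that $M(0)=0$ and that
$\varepsilon>0$, as is the case when $W>0$ on the initial slice. The inner edge obeys
$\dot R^2=(\varepsilon^2-1)R^2$, so $R(t,0)>0$ at all finite times. As long as $a>0$, we have
$R(t,r)\ge R(t,0)$. Consequently no shell can reach $R=0$ before some shells have crossed.

\section{Collapsing models for the charged black string}
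\label{sec:models}

\subsection{Collapse from the linear dilaton vacuum}

We first take BPS strings of a common energy in the case (ii):
\begin{equation}
D=0,\qquad p=q=1,\qquad \varepsilon=\cosh\beta,\qquad P=Q,\qquad M=2Q\cosh\beta ,
\end{equation}
where $\beta>0$ is constant. The profile $Q(r)$ is any smooth non-decreasing function which vanishes
for $r\le0$ and equals $Q_f>0$ for $r\ge r_0$. Then $\nu=Q'$, $U=R^2\sinh^2\beta$ and $\Gamma'+\nu=0$.
The integral in Eq.~\eqref{eq:h} vanishes, and $h_0=1/\sinh\beta$ gives $a=1$. Thus the shells never cross.

With a coordinate $t$ defined by $R=e^{r\cosh\beta-t\sinh\beta}$, the solution is
\begin{gather}
\label{eq:BPS}
ds^2=-dt^2+dr^2+d\sigma^2+2K\,dr\,(dt-d\sigma),\qquad B=-K\,dr\wedge d\sigma,\\
\phi=\frac12(t\sinh\beta-r\cosh\beta),\qquad K=\frac{Q(r)}{\sinh\beta}\,e^{2\phi}.
\end{gather}
It is smooth and non-degenerate for all $(t,r,\sigma)$. It is linear in the profile, much like the
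generalized Kerr-Schild ansatz of Ref.~\cite{Lee}.

For $r\le0$ this is the linear dilaton vacuum. For $r\ge r_0$ it is the solution \eqref{eq:HH} with
$R_\pm=Q_fe^{\pm\beta}$, whose two-dimensional part is the charged black hole of Ref.~\cite{MNY}. In its
rest frame the black string has charge-to-mass ratio $Q_f/R_+=e^{-\beta}$. Taking $\sigma$ non-compact and
reversing the sign of $B$ if necessary, we obtain every non-extremal charged black string in this way.

Initial data can be given on an integral curve of $e$, namely
\begin{equation}
R=e^{r\cosh\beta}\left[R_i-\int_0^rQ(s)\,e^{-s\cosh\beta}ds\right].
\end{equation}
This slice is spacelike and complete, since $r$ is its proper length. If $R_i>R_++Q_f$, then $R>R_+$ for
$r\ge0$, while $W=R^2$ for $r\le0$. The slice therefore has no trapped circles.

The ray equation \eqref{eq:ray} is now linear, $dR/dr=e^{-\beta}R-Q$. Its solutions are
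\begin{equation}
R=R_H(r)+c\,\exp(e^{-\beta}r),\qquad
R_H(r)=\int_0^\infty Q(r+s)\,\exp(-e^{-\beta}s)\,ds .
\end{equation}
The function $R_H$ is positive and non-decreasing, and it equals $R_+$ for $r\ge r_0$. Rays with $c>0$ reach
infinity. Regarded as a function on spacetime, $c$ is constant along $u+e$ and decreases along $u-e$, so it
does not increase along any future-directed causal curve. Points with $c\le0$ can thus never send a signal
to $R>R_+$, and $R=R_H(r)$ is the event horizon.

The curvature \eqref{eq:curv} diverges as $R\to0$ wherever $Q\ne0$. On and outside the horizon, however, the
spacetime is flat for $r\le0$, and $R\ge R_H(0)>0$ for $r\ge0$, so that $K$ and each of its derivatives are
bounded. The singularity is hidden for every profile $Q(r)$.

\subsection{Collapse with a regular axis}

In the linear dilaton vacuum the string coupling grows without bound as $r\to-\infty$. This can be avoided in
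the case (i), because space can close off smoothly at $R=D$. Let $\sigma$ have period $L>2\pi\ell$. We prescribe
an exterior with parameters $(M_f,P_f,Q_f)$ such that
\begin{equation}
D>0,\qquad Q_f>0,\qquad M_f\ge D+2|P_f|,\qquad R_+>D .
\end{equation}

Suppose that the cloud surrounds an empty core with a regular axis. On the axis $e^{\psi}=0$ and the dilaton is
finite, so $S=0$. The twist $P/S$ must be bounded, so $P=0$ in the core. Denoting the other parameters of the core
by $M_0$ and $Q_0$, we have $M_0=Q_0^2/D$ and $W=S(R-M_0)$. On the axis $(\nabla e^{\psi})^2=(D-M_0)/(4D)$, and the
absence of a conical singularity requires this to equal $(2\pi/L)^2$. Hence
\begin{equation}
\label{eq:period}
\frac{M_0}{D}=\frac{Q_0^2}{D^2}=1-\left(\frac{2\pi\ell}{L}\right)^2 .
\end{equation}
The core is the smooth horizonless solution of Ref.~\cite{HH},
\begin{equation}
\label{eq:core}
ds^2=-\left(1-\frac{M_0}R\right)dT^2+d\chi^2+\left(1-\frac DR\right)d\sigma^2,
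\qquad R=D+(D-M_0)\sinh^2\frac\chi2 .
\end{equation}
We will show that the formation of the black string is governed by the number
\begin{equation}
\label{eq:qc}
q_c^2=\frac{D(R_+-M_0)}{M_0(R_+-D)}
=1+\frac{R_+}{R_+-D}\,\frac{(2\pi\ell)^2}{L^2-(2\pi\ell)^2}.
\end{equation}

\emph{Necessity.} Consider any solution of constant $D$ with the core \eqref{eq:core}, whose event horizon starts
on the axis, crosses the cloud without meeting a singularity, and joins $R=R_+$ outside. On the horizon
$dR/d\lambda=0$ in the exterior. By Eq.~\eqref{eq:focus}, $dR/d\lambda\ge0$ at all earlier times, and it is strictly
positive at the inner edge. The horizon therefore meets the inner edge at a point with $D<R<R_+$.

On that edge $P=0$, so Eqs.~\eqref{eq:data} and \eqref{eq:U} give
\begin{equation}
\label{eq:U0}
\dot R^2=U(0,R)=S\left[(\varepsilon_0^2-1)S-(D-M_0)\right],\qquad
\varepsilon_0=\frac{q(0)Q_0}{D}.
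\end{equation}
This is non-negative for some $0<S<R_+-D$ only if $(\varepsilon_0^2-1)(R_+-D)>D-M_0$. Since
$\varepsilon_0^2=q(0)^2M_0/D$, the innermost strings must have
\begin{equation}
|q(0)|>q_c>1 .
\end{equation}

\emph{Sufficiency.} Take $Q_0>0$, and note that $Q_f\ge D>Q_0$. Let $p$ and $q$ be constants such that
\begin{equation}
\label{eq:pq}
q>q_c,\qquad p=\frac{qP_f}{Q_f-Q_0},\qquad |p|\le1 .
\end{equation}
Let $\nu\ge0$ be any smooth function with support $[0,r_0]$, normalized so that $N(r)=\int_0^r\nu\,dr$ reaches
$(Q_f-Q_0)/q$ at $r_0$. Then
\begin{gather}
P=pN,\qquad Q=Q_0+qN,\qquad \varepsilon=\varepsilon_0+\frac{q^2-p^2}{D}N,\\
\label{eq:Gp}
\Gamma'+\nu=\nu\left[\frac{q^2-p^2}{D}S+1-p^2\right]\ge0 .
\end{gather}

We first find a region in which the solution is regular. By Eq.~\eqref{eq:constraint},
\begin{equation}
\frac{W}{RS}=1-\frac{Q^2}{DR}+\frac{P^2}{DS}.
\end{equation}
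In the exterior, the derivative of this function at its largest root is non-negative, which means that
$Q_f(R_+-D)\ge|P_f|R_+$. Since $\Gamma=(qQS-pPR)/D$ and $q>|p|$, it follows that $\Gamma(r_0,R_+)>0$. Moreover,
$q>q_c$ implies $\varepsilon_0>1$ and $U(0,R_+)>0$. We can thus choose $R_1$ in $(D,R_+)$ such that
$\Gamma(r_0,R_1)>0$ and $U(0,R_1)>0$.

The function $\Gamma$ is linear in $N$, increases with $R$, and equals $\varepsilon_0S$ at $N=0$. Hence $\Gamma>0$
for all $r$ and all $R\ge R_1$. From Eqs.~\eqref{eq:ids}, \eqref{eq:U0} and \eqref{eq:Gp} we then obtain
\begin{equation}
\label{eq:bounds}
U(r,R)\ge U(0,R)>0,\qquad W(r,R)\ge W(r_0,R)\qquad (R\ge R_1).
\end{equation}
We choose $h_0=\delta$ in Eq.~\eqref{eq:h}, where $\delta$ is a positive constant. Equation~\eqref{eq:Gp} gives
$h\ge\delta$, so the solution is smooth and free of crossing in the whole region $R\ge R_1$. Its part $r\le0$
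belongs to the static solution \eqref{eq:core}. We attach to it the region $D\le R\le R_1$, $T\le T_1$ of that
solution, where $T_1$ is the time at which the inner edge reaches $R_1$.

Next, we show that this spacetime contains the entire event horizon. Follow the ray \eqref{eq:ray} backwards from
$(r_0,R_+)$. By Eq.~\eqref{eq:bounds}, the right side of Eq.~\eqref{eq:ray} is non-negative for $R\ge R_+$, so the
ray stays at $R\le R_+$. For $\delta=0$ the right side vanishes at $R=R_1$, so $R\equiv R_1$ solves the equation.
By uniqueness, the ray then stays strictly above $R_1$ for $0\le r\le r_0$. By continuous dependence on $\delta$,
the same holds for all sufficiently small $\delta>0$, and we fix such a value.

The ray therefore enters the core at a time $T<T_1$. It reaches the axis at a finite earlier time, because
$|g_{TT}|\ge1-M_0/D$ in Eq.~\eqref{eq:core}. It defines a null cone $\mathcal H$ with vertex on the axis, which
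coincides with $R=R_+$ for $r\ge r_0$.

At large $R$ we have $U\simeq(\varepsilon^2-1)R^2$ and $h=O(\ln R)$, uniformly in $r$. The right side of
Eq.~\eqref{eq:ray} is thus $O(R\ln R)$, and no ray diverges within a finite range of $r$. Every outgoing ray
outside $\mathcal H$ therefore crosses the cloud, emerges at $R>R_+$ and escapes. No causal curve can leave the
interior of $\mathcal H$. Thus $\mathcal H$ is the event horizon. The boundaries at which we have stopped the
solution, namely $R=R_1$ with $r\ge0$ and $T=T_1$ with $R\le R_1$, lie strictly inside it.

Finally, we exhibit the initial data. Start on the inner edge at $R=R_i>R_+$ and cross the cloud along
$dR/dr=a\Gamma>0$. This curve is tangent to $e$, and it does not diverge by the same bound. Continue it at constant
$T$ in the core and in the exterior, and round off the two corners. The result is a smooth, complete spacelike slice
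with topology $\mathbb R^2$. On it $W>0$ away from the axis, so there are no trapped circles. For large $R_i$ it lies
entirely outside $\mathcal H$. The coupling obeys $e^{2\phi}\le1/D$ throughout the spacetime. This completes the
construction.

For a static exterior we have $p=0$, and Eq.~\eqref{eq:pq} reduces to $q>q_c$. The necessary and sufficient conditions
then coincide. Within the solutions of constant scalar charge, the static black string with $0<Q_f<M_f$ can be formed
around the regular core from strings of charge-to-tension ratio $q$ if and only if
\begin{equation}
\label{eq:threshold}
q^2>1+\frac{M_f^2}{M_f^2-Q_f^2}\,\frac{(2\pi\ell)^2}{L^2-(2\pi\ell)^2}.
\end{equation}
Every $q>1$ is sufficient when the circle is large enough.

The construction also covers extremal exteriors with momentum. For example, take
\begin{equation}
D=15,\qquad Q_0=12,\qquad p=1,\qquad q=4,\qquad N(r_0)=1 ,
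\end{equation}
so that $M_0=48/5$ and $L=10\pi\ell/3$. The exterior has $(M_f,P_f,Q_f)=(17,1,16)$ and $W=(R-16)^2$. Since
$q_c^2=10<q^2$, the conditions \eqref{eq:pq} hold. The horizon is exactly extremal from the finite advanced time at
which the outer edge crosses it. By Eq.~\eqref{eq:bounds}, $W\ge0$ everywhere in the spacetime constructed above, so
this black string forms without any trapped circle in that region. Extremal formation in finite time was established
for Reissner-Nordstr\"om black holes by Kehle and Unger \cite{KU}, and the question has recently been studied for the
BTZ black hole \cite{MRS}.

\section{Conclusion and discussion}
\label{sec:conclusion}

We have extended the exact description of black string formation from neutral dust to matter with axion charge and
momentum. The collapsing solutions of constant scalar charge are given by Eqs.~\eqref{eq:h}, \eqref{eq:metric} and
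\eqref{eq:fields}, and they join the Horne-Horowitz solution without a surface layer. BPS strings form any non-extremal
charged black string from the vacuum, with no shell crossing and with an explicit event horizon. Strings with $q>q_c$
form a charged black string from smooth data on $\mathbb R^2$ at bounded coupling, and this threshold is sharp for
static exteriors.

The family also behaves simply under T-duality along $\sigma$, in agreement with the duality covariance of string
sources \cite{GV}. The action \eqref{eq:reduced} is invariant under $\psi\to-\psi$, $A\leftrightarrow C$ and
$p\leftrightarrow q$. For $|q|\le1$ this maps our solutions into one another, with $R\leftrightarrow S$,
$P\leftrightarrow Q$ and $D\to-D$. It is not the duality of Ref.~\cite{HW}, which involves $\partial_T$ and is not
available inside a collapsing cloud.

Our results have some limitations. The condition \eqref{eq:D} selects initial data without scalar radiation, and we
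have not studied stability against such radiation. In the second model we have not followed the cloud below $R_1$, where
shells may cross, although nothing in that region can affect the exterior. That model also needs $q>1$, so its strings
obey the dominant energy condition but violate the BPS bound of fundamental strings. The necessity of $q>q_c$ has been
shown only at constant scalar charge. Whether BPS strings or neutral dust can form a black string around a regular axis
by emitting radiation remains open.

\end{document}
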